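# Green's function asymptotics and Martin boundaries of periodic elliptic operators on solvable coverings of exponential growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study arbitrary real periodic second-order elliptic operators on co-compact coverings whose deck group is a lattice in Sol, a solvable Baumslag–Solitar group, a lamplighter group, or another hyperbolic abelian-by-cyclic group. At every level below the generalized principal eigenvalue we obtain Green's function asymptotics with an exponentially small relative error and determine all positive solutions. We also realize the Martin compactification as a quotient of an explicit space. The results hold for all finite range random walks with drift on these groups. The minimal Martin boundary depends only on the group, whereas the full Martin compactification can depend on the walk.

## 1. Introduction

Below the generalized principal eigenvalue, the potential theory of a periodic elliptic operator is well understood when the deck group is abelian. Green's function asymptotics were found in [MT] for $\mathbb R^n$ and in [Kha] for abelian coverings, where the Martin boundary is a sphere determined by the rank of the group. For nilpotent deck groups, the minimal positive solutions are still multiplicative [LP]. On negatively curved coverings one has Ancona's theory [An] (see [Go] for hyperbolic groups).

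Solvable groups of exponential growth fall under neither theory. For such groups, existence of non-constant positive harmonic functions was studied in [BE], and Poisson boundaries in [Ka]. Descriptions of all positive solutions were obtained for models that project to invariant processes on trees or hyperbolic planes. These are certain lamplighter walks [BW1, BW2], the invariant Laplacians with drift on Sol [BSW], and those on treebolic spaces [BSSW]. A general periodic operator, or a general random walk, has no such symmetry. To our knowledge, its minimal Martin boundary was not known for any of these groups.

We solve this problem at all subcritical levels. Here is a special case of Theorem 3.3.

**Theorem 1.1.** *Let $X$ be the universal covering of a torus bundle over the circle with hyperbolic monodromy $T\in SL_2(\mathbb Z)$. Let $L$ be any real periodic second-order elliptic operator on $X$ with smooth coefficients, and let $\lambda$ be below its generalized principal eigenvalue. Then the minimal Martin boundary of $L-\lambda$ is homeomorphic to the disjoint union of the two eigenlines of $T$.*

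The Green's function is a sum over paths, and the deck group provides a height function on $X$. The obstacle to Ancona's method is that a path can avoid a ball of radius $R$ around a point of a vertical geodesic by a detour of length only $O(R)$. However, excursions that begin and end at the same height commute. They can therefore be rearranged so that the path crosses this height essentially once, without moving its endpoints. We use this to show that two independent paths pass through a common point with overwhelming probability.

Several ingredients are classical. We use Nummelin's splitting [Nu], the exchange of two paths at a meeting point [KM], and a counting argument of the kind used in Kesten's pattern theorem [Ke]. Decompositions of paths at cut points are familiar from Ornstein–Zernike theory [CIV].

Section 2 describes the groups and operators, and Section 3 states the results. Section 4 expresses the Green's function as a sum over paths. The three estimates on paths stated in Section 5 yield the main theorems in Section 6 and are proved in Section 7. Random walks are treated in Section 8. Section 9 discusses the critical level, which our results do not cover.

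## 2. Notions and preliminary results

### 2.1. The deck groups

We consider groups $\Gamma=A\rtimes_T\mathbb Z$, with the product $(a,k)(b,l)=(a+T^kb,k+l)$, that satisfy the following conditions.

**Assumption A.**

**A1.** $E=E_+\times E_-$, where $E_\pm$ are nonzero abelian groups with translation invariant metrics whose closed balls are compact. We write $v=(v_+,v_-)$ and $|v|=\max(|v_+|,|v_-|)$, where $|v_\pm|$ is the distance to $0$.

**A2.** $T$ is a bi-Lipschitz automorphism of $E$ preserving both factors. For some $\theta<1$, one has $|Tv|\le\theta|v|$ on $E_+$ and $|T^{-1}v|\le\theta|v|$ on $E_-$.

**A3.** $A$ is a discrete co-compact subgroup of $E$, and $TA=A$.

**Example 2.1.**

(a) $A=\mathbb Z^m\subset\mathbb R^m$, where $T\in GL_m(\mathbb Z)$ has no eigenvalue of modulus one, and $E_\pm$ are its stable and unstable spaces. For $m=2$ one obtains the lattices in Sol, up to finite index.

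(b) $A=\mathbb Z[1/q]$, $E_+=\prod_{p\mid q}\mathbb Q_p$, $E_-=\mathbb R$, and $T$ is multiplication by $q\ge2$. This is the Baumslag–Solitar group $BS(1,q)$.

(c) $A=R[t,t^{-1}]$ with $R=\mathbb Z/q\mathbb Z$, $E_\pm=R((t^{\pm1}))$, and $T$ is multiplication by $t$. This is the lamplighter group.

The size of $v\in E$ **at scale** $k$ is $\|v\|_k:=|T^{-k}v|$. For $h\le k$,
$$\|v_+\|_h\le\theta^{k-h}\|v_+\|_k,\qquad \|v_-\|_k\le\theta^{k-h}\|v_-\|_h. \tag{2.1}$$
By A3, there is $R_0$ such that for all $v$ and $k$ some $c\in A$ satisfies $\|v-c\|_k\le R_0$.

**Lemma 2.2.** *The group $\Gamma$ is finitely generated. If $b\in A$, $i\le j$, $\|b_+\|_i\le1$ and $\|b_-\|_j\le1$, then for $h,h'\in[i,j]$ the word distance from $(0,h)$ to $(b,h')$ is at most $C(j-i+1)$.*

*Proof.* Put $c_i=0$ and $c_{j+1}=b$. For $i<k\le j$, choose $c_k\in A$ with $\|c_k-(b_+,0)\|_k\le R_0$. The elements $b_k=T^{-k}(c_{k+1}-c_k)$ lie in a fixed bounded, hence finite, subset of $A$, and $b=\sum_{k=i}^jT^kb_k$. Thus one can go to height $i$, climb to height $j$ adding these digits, and go to height $h'$. Every $b\in A$ satisfies the hypotheses for some $i\le j$, so $\Gamma$ is finitely generated. ∎

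### 2.2. Coverings and operators

Let $X$ be a connected normal covering of a closed Riemannian manifold, with deck group $\Gamma$. Fix a point $o\in X$ and a bounded measurable set $F$ that meets each orbit once. Every $x\in X$ is uniquely written as $(a(x),z(x))\cdot u$ with $u\in F$. We call $z(x)$ the **height** of $x$ and put $x_\pm:=a(x)_\pm$.

**Definition 2.3.** A point $w$ is **$H$-close to** $v\in E$ if $\|a(w)-v\|_{z(w)}\le H$. Thus $v$ labels a vertical line in $X$.

Put $\partial:=E_+\sqcup E_-$. For $\zeta\in E_\pm$, we write $y\to\zeta$ if $z(y)\to\pm\infty$ and $y_\pm\to\zeta$. This notion does not depend on $F$. The group acts on $\partial$ by $(a,k)\zeta=a_\pm+T^k\zeta$.

Let $L$ be a $\Gamma$-periodic operator with smooth real coefficients, locally of the form $-\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i+c$ with $(a_{ij})$ positive definite. It need not be symmetric. Its generalized principal eigenvalue is
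$$\Lambda=\sup\{\lambda : Lu=\lambda u\text{ has a positive solution on }X\}.$$
**Throughout, $\lambda<\Lambda$ is fixed**, and a *solution* means a solution of $Lu=\lambda u$.

We use the following standard facts (see [LP, Pi]). The operator $L-\lambda$ has a minimal positive Green's function $G(x,y)$. On bounded smooth domains it has positive Green's functions and Poisson kernels. Harnack's inequality and interior derivative estimates hold for positive solutions, with constants that are uniform by periodicity.

A positive solution $h$ is **minimal** if every positive solution below $h$ is a multiple of $h$. The **Martin boundary** consists of the limits of $G(\cdot,y)/G(o,y)$ along sequences $y$ leaving every compact set.

The notation $f\asymp g$ means that $f/g$ is bounded above and below by positive constants. Intervals consist of integers, and $|I|$ is the number of elements of $I$.

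## 3. The main results

**Theorem 3.1** (Asymptotics). *For every $\zeta\in\partial$, the limits*
$$K_\zeta(x)=\lim_{y\to\zeta}\frac{G(x,y)}{G(o,y)},\qquad K^*_\zeta(y)=\lim_{x\to\zeta}\frac{G(x,y)}{G(x,o)}$$
*exist and are locally Hölder continuous in $\zeta$. There are $c>0$ and a positive continuous function $\Theta$ on $E_+\times E_-$ such that, uniformly as $n=z(y)-z(x)\to+\infty$,*
$$G(x,y)=\frac{K_{y_+}(x)\,K^*_{x_-}(y)}{\Theta(y_+,x_-)}\bigl(1+O(e^{-cn})\bigr). \tag{3.1}$$
*The analogous formula, with $E_+$ and $E_-$ exchanged, holds as $n\to-\infty$.*

**Theorem 3.2** (Ancona inequality). *Fix $H$. If $z(x)\le z(w)\le z(y)$, the point $w$ is $H$-close to $(y_+,x_-)$, and the three points are at mutual distances at least $1$, then*
$$G(x,y)\asymp G(x,w)\,G(w,y).$$

**Theorem 3.3** (Positive solutions). *The map $\zeta\mapsto K_\zeta$ is a homeomorphism of $E_+\sqcup E_-$ onto the set of minimal solutions normalized at $o$. Every positive solution equals $\int_\partial K_\zeta\,d\nu(\zeta)$ for a unique finite Borel measure $\nu$.*

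**Theorem 3.4** (Martin compactification). *Let $y_m=(a_m,z_m)\cdot u_m$ leave every compact set, and let $u_m$ converge in $X$. Suppose that*

- *$z_m$ converges in $\mathbb Z\cup\{\pm\infty\}$;*
- *$(a_m)_+$ and $(a_m)_-$ converge in the one-point compactifications of $E_+$ and $E_-$;*
- *$((a_m)_+,0)$ converges in the compact group $E/A$.*

*Then $G(\cdot,y_m)/G(o,y_m)$ converges locally uniformly. Every point of the Martin boundary is such a limit. The limit is minimal if and only if $y_m\to\zeta$ for some $\zeta\in\partial$.*

On an abelian covering, the decay of $G$ in a given direction is governed by a single exponent. Here it is governed by an ergodic sum. In Example 2.1(a), this sum is taken along an orbit of an Anosov automorphism of the torus.

**Corollary 3.5.** *There is a Hölder continuous function $\psi$ on $E/A$ with the following property. Fix $H$. If $x,y$ are $H$-close to $v\in E$, $z(x)<z(y)$ and $d(x,y)\ge1$, then*
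$$G(x,y)\asymp\exp\Bigl(-\sum_{k=z(x)}^{z(y)-1}\psi(T^{-k}v)\Bigr).$$

The proofs have three steps.

- **Step 1.** We write $G$ as a sum over paths with bounded steps.
- **Step 2.** We show that, whatever its endpoints, a typical path spends a bounded average time at the heights in any long interval.
- **Step 3.** We deduce that two independent paths can be cut at a common height. Exchanging their upper parts shows that certain cross-ratios of $G$ are exponentially close to $1$.

## 4. A reduction of the problem to sums over paths

### 4.1. A kernel of finite range

Fix $r_0<1/2$ smaller than half the injectivity radius. Average over $t\in[r_0,2r_0]$ the harmonic measure of $L-\lambda$ in the ball $B(x,t)$, seen from $x$, and the Dirichlet Green's function of this ball. This gives $\Gamma$-invariant kernels $p(x,y)$ and $g(x,y)$ such that
$$f=pf+g(L-\lambda)f$$
for smooth $f$. We have $p\asymp1$ for $r_0<d(x,y)<2r_0$ and $p=0$ elsewhere. The kernel $g\ge0$ vanishes for $d(x,y)>2r_0$, and its integrals in either variable are comparable to $1$.

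Take $\lambda'>\lambda$ and $u>0$ with $Lu=\lambda'u$. By Harnack's inequality, $pu\le\rho u$ for some $\rho<1$. Near its pole $G(\cdot,y)$ is integrable, and elsewhere it is bounded by a multiple of $u$. Hence $p^nG(\cdot,y)\to0$. Iterating $G=g+pG$ gives
$$G(x,y)=\int\mathcal G(x,v)\,g(v,y)\,dv\quad\text{for } d(x,y)\ge1,\qquad \mathcal G:=\sum_{n\ge1}p^n. \tag{4.1}$$

We may assume that $p1\le\rho$. Indeed, $\Gamma$ is solvable, so it has a right invariant mean $\mathfrak m$. Put
$$\log\phi(x)=\mathfrak m_\gamma\log\frac{u(\gamma x)}{u(\gamma o)}.$$
The averaged functions have uniformly bounded derivatives of each positive order, so $\phi$ is smooth. By Hölder's inequality, the condition $pf\le\rho f$ is convex in $\log f$, and thus $p\phi\le\rho\phi$. By invariance of $\mathfrak m$, the ratio $\phi(\gamma x)/\phi(x)$ does not depend on $x$, so $\phi^{-1}L\phi$ is periodic. Passing to this operator multiplies $p$, $g$ and $G$ by $\phi(y)/\phi(x)$. This does not affect Theorems 3.1–3.4.

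### 4.2. Atoms

We add points through which a path passes with positive probability. Choose bounded sets $B\subset F$ and $B'$ of positive measure, and a small $\delta>0$, such that $p\ge2\delta$ on $B\times B'$. For each $\gamma=(a,k)\in\Gamma$, add an **atom** $*_\gamma$ of measure one, with coordinates $a(*_\gamma)=a$ and $z(*_\gamma)=k$. Subtract $\delta$ from $p$ on each set $\gamma B\times\gamma B'$, and put
$$p(x,*_\gamma)=2\delta|B'|\,1_{\gamma B}(x),\qquad p(*_\gamma,y)=\frac{1_{\gamma B'}(y)}{2|B'|}.$$
This does not change $\mathcal G$ on $X\times X$. Every solution extends to the atoms as a function satisfying $h=ph$. Points of $X$ and atoms are called **states**.

After increasing $\rho<1$, the kernel has the following properties.

**P1.** It is bounded, $\Gamma$-invariant and of finite range. In particular, for some integer $r\ge 1$, a step from height $h$ changes the height by at most $r$, and changes $a(\cdot)$ by an **increment** $b$ with $\|b\|_h\le r$.

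**P2.** $\int p(x,y)\,dy\le\rho$ for every state $x$.

**P3.** Suppose that the $\Gamma$-coordinates of two states are at word distance at most $n$, where $n\ge1$. Then the paths joining them with at most $Cn$ steps and with no interior atoms have total weight at least $e^{-Cn}$. We call these paths **connectors**.

Here a path $(x_0,\dots,x_n)$ carries the weight $\prod p(x_{i-1},x_i)\,dx_1\cdots dx_{n-1}$, and $W$ denotes total weight. For bounded $n$, property P3 follows from the lower bound on $p$ and the connectedness of $X$. The general case follows by concatenation, since a path with $Cn$ steps can be split in at most $2^{Cn}$ ways.

The paths from $x$ to $y$ have total weight $\mathcal G(x,y)$. Normalizing gives a probability measure $\mathbb P_{x,y}$ on them.

By P1 and P2, $\mathcal G$ is bounded. Splitting off the first or last step and using P3 shows that moving $x$ or $y$ by a bounded distance changes $\mathcal G(x,y)$ by a bounded factor. We also call this Harnack's inequality. With (4.1), it gives
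$$G(x,y)\asymp\mathcal G(x,y)\quad\text{for } d(x,y)\ge1. \tag{4.2}$$

### 4.3. Cutting and reconnecting

A **piece** is a path, possibly a single state, considered up to translation by $A$. Its **displacement** is the sum of its increments. Translations by $A$ preserve weights and heights. As $A$ is abelian, they also preserve displacements. Consequently, pieces can be joined by connectors in any order, and the endpoint of the resulting path is controlled by the sum of all displacements.

Consider a set $\mathcal K$ of finite lists of pieces. In each list, the first piece starts at $x$ and the last ends at $y$. A list carries the product of the weights of its pieces, integrated over all vertices other than these two endpoints.

Suppose that each list is joined, in a specified order and with specified displacements at the junctions, into a path from $x$ to $y$. Suppose also that the connectors used have total weight at least $\varepsilon$, and that each path is obtained in at most $M$ ways. Fubini's theorem then gives
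$$W(\mathcal K)\le M\varepsilon^{-1}\,W(\text{the paths obtained}). \tag{4.3}$$

## 5. Some auxiliary statements

For a path, let $\ell_k$ be the number of its vertices at height $k$, and put $\ell(J)=\sum_{k\in J}\ell_k$. Given a constant $K$, we call the path **$I$-tame** if $\ell(J)<K|J|$ for every interval $J\supset I$.

**Proposition 5.1.** *There are $K$ and $n_0\ge r$ such that, for all states $x,y$ and all intervals $I$ with $|I|\ge n_0$,*
$$\mathbb P_{x,y}(\text{the path is not } I\text{-tame})\le e^{-|I|}.$$

We fix this $K$ from now on.

**Proposition 5.2.** *Let $z(x)<\min I$ and $z(y)>\max I$. With $\mathbb P_{x,y}$-probability at least $1-Ce^{-c|I|}$, the path visits an atom that has height in $I$ and is $R_0$-close to $(y_+,x_-)$.*

**Definition 5.3.** Let $I=[i,j]$ and $a=a(y)-a(x)$. The pair $(x,y)$ **crosses** $I$ in each of the following cases:

- one of the two heights is below $I$ and the other is above $I$;
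- both are below $I$, and $\|a_-\|_j\ge1$;
- both are above $I$, and $\|a_+\|_i\ge1$.

**Proposition 5.4.** *Let four pairs $(x_{\alpha\beta},y_{\alpha\beta})$, $\alpha,\beta\in\{0,1\}$, cross $I=[i,j]$. Assume that*
$$a(y_{\alpha\beta})-a(x_{\alpha\beta})=a+\alpha b+\beta b',\qquad \|b_-\|_i\le1,\quad\|b'_+\|_j\le1,$$
*where $a,b,b'\in A$. Assume also that either all $x_{\alpha\beta}$ lie below $I$ and their classes modulo $A$ depend only on $\alpha$, or all lie above $I$ and their classes depend only on $\beta$. Assume the same about the $y_{\alpha\beta}$. Then, for large $|I|$,*
$$\frac{\mathcal G(x_{00},y_{00})\,\mathcal G(x_{11},y_{11})}{\mathcal G(x_{01},y_{01})\,\mathcal G(x_{10},y_{10})}=1+O(e^{-c|I|}).$$
*For points of $X$, the same holds with $G$ in place of $\mathcal G$.*

These statements are proved in Section 7.

## 6. Proofs of the main results

*Proof of Theorem 3.1.* Proposition 5.4 contains the following special case, for both $G$ and $\mathcal G$. If $z(x),z(x')<i$, $z(y),z(y')>j$, $\|x_--x'_-\|_i\le1$ and $\|y_+-y'_+\|_j\le1$, then
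$$\frac{G(x,y)\,G(x',y')}{G(x,y')\,G(x',y)}=1+O(e^{-c(j-i)}). \tag{6.1}$$

Fix $x$, take $x'=o$, and fix a sufficiently large $i$. If $y,y'\to\xi\in E_+$, we can let $j\to\infty$. Thus $\log(G(x,y)/G(o,y))$ is Cauchy, and $K_\xi$ exists. It is a positive solution by Harnack's inequality and elliptic estimates. For nearby $\xi,\xi'$, one can take $j$ comparable to $\log(1/|\xi-\xi'|)$, which gives Hölder continuity. The other three families of limits are treated in the same way.

The same argument shows that $\mathcal G(x,v)/\mathcal G(o,v)$ converges as $v\to\zeta$, for every state $x$. By (4.1), the limit equals $K_\zeta$ on $X$, and we use it to extend $K_\zeta$ to the atoms.

Next, put
$$\Theta(x,y)=\frac{G(x,y)}{G(x,o)\,G(o,y)},$$
and let $x,x'\to\eta\in E_-$ and $y\to\xi\in E_+$. The quotient $\Theta(x,y)/\Theta(x',y)$ is the cross-ratio (6.1) with $y'=o$. Here $j$ can be fixed, sufficiently negative, while $i\to-\infty$. So the quotient tends to $1$, uniformly for bounded $y_+$. The same applies in the other variable. Hence $\Theta(x,y)$ has a positive continuous limit $\Theta(\xi,\eta)$.

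Finally, given $x$ and $y$, apply (6.1) with $i=z(x)+1$ and $j=z(y)-1$. Letting $x'\to x_-$ and $y'\to y_+$, we obtain
$$G(x,y)=\frac{G(x,y')}{G(o,y')}\cdot\frac{G(x',y)}{G(x',o)}\cdot\frac{1+O(e^{-cn})}{\Theta(x',y')},$$
which gives (3.1) in the limit. ∎

*Proof of Theorem 3.2.* By (4.2) and Harnack's inequality, we may work with $\mathcal G$ and assume that $w$ is an atom. Decomposing at the first visit to $w$, we see that the paths from $x$ to $y$ through $w$ have weight
$$\frac{\mathcal G(x,w)\,\mathcal G(w,y)}{1+\mathcal G(w,w)}. \tag{6.2}$$
This proves the lower bound.

Now fix $n$ so large that the probability in Proposition 5.2 exceeds $1/2$ for $I=[z(w)-n,z(w)+n]$. Lower $x$ and raise $y$ by $n+1$, keeping $a(x)$ and $a(y)$. This changes all quantities by bounded factors. At least half of the weight $\mathcal G(x,y)$ then comes from paths through one of boundedly many atoms, all at bounded distance from $w$. Formula (6.2) and Harnack's inequality give the upper bound. ∎

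*Proof of Theorem 3.3.* Let $h>0$ be a locally bounded function on the states with $h=ph$. Let $\mathbb P^h_x$ be the law of the Markov chain that starts at $x$ and has transition density $p(x,y)h(y)/h(x)$.

Let $D$ be a large bounded set. The expected number of visits to $D$ is finite, since $\int_D\mathcal G(x,v)h(v)\,dv<\infty$. Let $V_D$ be the last state visited in $D$. For $x$ deep inside $D$,
$$h(x)=\int_D\mathcal G(x,v)f(v)\,dv,\qquad f(v)=h(v)\,\mathbb P^h_v(\text{no return to }D).$$
Under $\mathbb P^h_o$, the law of $V_D$ is $\mathcal G(o,v)f(v)\,dv/h(o)$. Given $V_D=v$, the path up to the last visit has the law $\mathbb P_{o,v}$.

Let $D$ increase to the whole space. By Proposition 5.1, the infinite path is almost surely $[-n,n]$-tame for some $n$. It therefore visits each height finitely often, so its height tends to $+\infty$ or to $-\infty$. Moreover, $\sum_k\ell_k\theta^{|k|}<\infty$. By (2.1), the corresponding components of its increments are summable. Thus the path converges to a random point $\zeta\in\partial$. Dominated convergence gives
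$$\frac{h(x)}{h(o)}=\lim_D\mathbb E^h_o\,\frac{\mathcal G(x,V_D)}{\mathcal G(o,V_D)}=\mathbb E^h_o\,K_\zeta(x). \tag{6.3}$$
This is the required representation.

We claim that $\zeta=\xi$ almost surely when $h=K_\xi$. By symmetry, assume that $\xi\in E_+$. Let $w_k$ be an atom of height $k$ that is $R_0$-close to $(\xi,o_-)$. Theorem 3.2, applied to $o,w_k,w_m$ with $m\to\infty$, gives $\mathcal G(o,w_k)K_\xi(w_k)\ge c$ for large $k$. Hence the chain visits $w_k$ with probability at least $c'>0$. With probability at least $c'$, it visits infinitely many $w_k$, and then $\zeta=\xi$.

It follows that $h_1(x)=K_\xi(x)\,\mathbb P^{K_\xi}_x(\zeta=\xi)$ is positive and satisfies $h_1=ph_1$. Its chain is the original one conditioned on $\zeta=\xi$. By (6.3), $h_1$ is a multiple of $K_\xi$. The two chains therefore coincide, which proves the claim.

If $h=\int K_\xi\,d\nu(\xi)$, then $h(o)\,\mathbb P^h_o=\int\mathbb P^{K_\xi}_o\,d\nu(\xi)$. By the claim, $\nu/h(o)$ is the law of $\zeta$, so $\nu$ is unique. Existence and uniqueness of the representation imply that the normalized minimal solutions are exactly the $K_\zeta$, and that these are distinct.

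The map $\zeta\mapsto K_\zeta$ is continuous by Theorem 3.1. Continuity of its inverse is checked at the end of the next proof. ∎

*Proof of Theorem 3.4.* By the interior gradient estimate for $\log G(x,\cdot)$, we may replace $u_m$ by its limit $u$. We may also choose $F$ to contain $u$. Fix $x$ and a large $n$. Let $y=(a,z)u$ and $y'=(a',z')u$ be two terms sufficiently far along the sequence. Write
$$(a'_+-a_+,0)=b+e,\qquad b\in A,$$
where $e\in E$ tends to zero as both indices tend to infinity. Put $b'=a'-a-b$. Then $b_-=-e_-$ and $b'_+=e_+$. Let $y''=(a+b',z'')u$, where $z''=z'$ if $z_m\to+\infty$, and $z''=z$ otherwise.

Consider the pairs with first entry $o$ or $x$ and second entry $y$ or $y''$, and the interval $[n,2n]$. If $z_m\to+\infty$, or if $(a_m)_-\to\infty$, they satisfy the hypotheses of Proposition 5.4. In the remaining case, both components of $b'$ tend to zero. Since $A$ is discrete, $b'=0$ and $y''=y$. In all cases,
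$$\frac{G(x,y)}{G(o,y)}=\frac{G(x,y'')}{G(o,y'')}\bigl(1+O(e^{-cn})\bigr).$$

Compare $y''$ with $y'$ in the same way, using the interval $[-2n,-n]$. Proposition 5.4 applies if $z_m\to-\infty$ or $(a_m)_+\to\infty$. Otherwise $b=0$ and $y''=y'$. The kernels are therefore Cauchy, and they converge locally uniformly to a solution $h$. By compactness, every sequence leaving compact sets has a subsequence of the kind considered in the theorem.

Suppose that $y_m$ does not converge to a point of $\partial$. We claim that for each $b\in A$ there is $c_b>0$ such that
$$h(bx)\ge c_b\,h(x)\quad\text{for all }x. \tag{6.4}$$
Note that $h(bx)/h(x)=\lim G(x,b^{-1}y_m)/G(x,y_m)$. If $z_m$ is bounded, then so is $d(b^{-1}y_m,y_m)$, and Harnack's inequality gives (6.4).

Otherwise, by symmetry, we may assume that $z_m\to+\infty$ and $(a_m)_+\to\infty$. Put $I=[-n_0,n_0]$. By (2.1), an $I$-tame path that stays at positive heights has a bounded $E_+$-displacement. Hence, for large $m$, every $I$-tame path from $x$ to $y_m$ has a step from a nonpositive height to a positive one. Replace the last such step by a connector whose displacement differs from the increment of this step by $-b$. The new path ends at $b^{-1}y_m$, and its number of vertices with heights in $I$ is bounded in terms of $b$. By (4.3) and Proposition 5.1,
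$$\mathcal G(x,b^{-1}y_m)\ge c_b\,\mathcal G(x,y_m),$$
with $c_b$ independent of $x$. This proves (6.4).

If $h$ were minimal, we would have $h=K_\zeta$, and $h(b\,\cdot)$ would be a multiple of the minimal solution $K_{b^{-1}\zeta}$. Then (6.4) would give $b\zeta=\zeta$ for all $b\in A$. This is impossible, because $A$ is co-compact and $E_\pm$ are noncompact.

Finally, suppose that $\zeta_m$ leaves every compact subset of $\partial$. Any limit of $K_{\zeta_m}$ is also a limit along points $y_m$ of the kind just considered, so it is not minimal. Hence the inverse map in Theorem 3.3 is continuous. ∎

*Proof of Corollary 3.5.* Choose a compactly supported Lipschitz function $\chi\ge0$ on $E$ with $\sum_{b\in A}\chi(b-v)\ge1$ for all $v$. Put
$$\Phi_k(v)=\sum_{b\in A}\chi\bigl(T^{-k}(b-v)\bigr)K_{v_+}\bigl((b,k)o\bigr),\qquad \psi=\log(\Phi_1/\Phi_0).$$
The identity $K_{\gamma\xi}(\gamma x)=K_\xi(x)/K_\xi(\gamma^{-1}o)$ shows that $\psi$ is $A$-periodic and that $\log(\Phi_{k+1}(v)/\Phi_k(v))=\psi(T^{-k}v)$. By Theorem 3.1, $\psi$ is Hölder continuous.

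Theorem 3.2, applied to $x,y,y'$ with $y'\to v_+$, and Harnack's inequality give
$$G(x,y)\asymp\frac{K_{v_+}(x)}{K_{v_+}(y)}\asymp\frac{\Phi_{z(x)}(v)}{\Phi_{z(y)}(v)}.\qquad∎$$

## 7. Proofs of technical statements

### 7.1. Proof of Proposition 5.1

In this subsection, the constants $C$ do not depend on $K$. For an interval $J=[i,j]$ with $|J|\ge r$, let $\mathcal B_J$ be the set of paths from $x$ to $y$ for which $J$ is maximal, under inclusion, among the intervals with $\ell(J)\ge K|J|$. A path that is not $I$-tame belongs to $\mathcal B_J$ for some $J\supset I$. On $\mathcal B_J$, maximality gives
$$K|J|\le\ell(J)\le2K|J|,\qquad \ell([i-r,i-1])<Kr,\qquad\ell([j+1,j+r])<Kr. \tag{7.1}$$

Cut the path into maximal runs of vertices with heights outside $J$. Keep these runs, and also keep $x$ or $y$ as a one-point piece if its height is in $J$. Each run lies entirely below or entirely above $J$. By (7.1), there are at most $2Kr+2$ pieces. Let $\mathcal K_J$ be the set of ordered lists obtained in this way.

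Consecutive pieces were joined by a strand with some number $n\ge0$ of interior vertices. By P1 and P2, the total weight of such strands, summed over all displacements, is at most $C\rho^n$. The strands have at least $K|J|-2$ interior vertices in all. Therefore
$$W(\mathcal B_J)\le e^{CK}\rho^{K|J|/2}\,W(\mathcal K_J). \tag{7.2}$$

Now reorder each list as follows: the first piece, the intermediate pieces below $J$, the intermediate pieces above $J$, and the last piece. A junction between two intermediate pieces on the same side is filled with a connector of bounded length and zero displacement. At most three other junctions remain. We give one of them the total displacement $b$ of the removed strands, and the others zero displacement. The resulting path goes from $x$ to $y$.

The element $b$ is determined by the list. It is a sum of at most $CK|J|$ increments made within distance $r$ of $J$. By (2.1),
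$$\|b_+\|_{i-D}\le1,\qquad\|b_-\|_{j+D}\le1,\qquad\text{where } D\le C\log(K|J|)\le C(K+|J|).$$
By Lemma 2.2 and P3, the connectors have at most $C(K+|J|)$ vertices in all, and total weight at least $e^{-C(K+|J|)}$.

The new path has at most $C(K+|J|)$ vertices within distance $r$ of $J$ in height. To recover the list, it suffices to mark the ends of the pieces among these vertices and to specify how the lower and upper pieces were interleaved. Thus each path is obtained in at most $e^{C(K+|J|)}$ ways. Combining (4.3) and (7.2), we get
$$\mathbb P_{x,y}(\mathcal B_J)\le e^{C(K+|J|)}\rho^{K|J|/2}\le e^{-2|J|},$$
provided that $K$ and $|J|$ exceed suitable constants. At most $s$ intervals of length $s$ contain $I$, and summation completes the proof. ∎

### 7.2. Proofs of Propositions 5.2 and 5.4

Reversing heights exchanges $E_+$ with $E_-$ and preserves all assumptions. We may therefore assume that the starting points lie below $I=[i,j]$. There are two cases:

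- **Case I:** the endpoints lie above $I$.
- **Case II:** the endpoints lie below $I$.

For a pair $(x,y)$ crossing $I$, with $a=a(y)-a(x)$, fix **reference elements** $c_k\in A$ satisfying
$$\|c_k-(a_+,0)\|_k\le R_0+1,\qquad k\in I. \tag{7.3}$$

*Step 1: cuts and good levels.* The constants $K_1$ and $R$ will be chosen in this order. A path from $x$ to $y$ has a **cut** at the level $k$ if the following conditions hold.

- It contains exactly one atom of height $k$ in Case I, and exactly two in Case II. The portion after the atom, or between the two atoms, is its **upper part**. The rest is its **lower part**.
- The upper part stays at heights $\ge k-R$, and the lower part at heights $\le k+R$.
- The displacement of the lower part is $c_k$.

Let $\sigma_k$ be the sum of the increments of the steps with both ends below $k$. The level $k$ is **good** if

(a) the path has a vertex above $k$;

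(b) $\ell([k-r,k+r])\le K_1$;

(c) $\|\sigma_k-c_k\|_k\le K_1$.

Put $M_k=\sum_h\ell_h\theta^{|h-k|}$. The steps counted in $\sigma_k$ start below $k$, and all other steps start at heights $\ge k-r$. Hence P1 and (2.1) give
$$\|(\sigma_k)_-\|_k+\|(a-\sigma_k)_+\|_k\le CM_k.$$
Together with (7.3), this shows that an upper bound on $M_k$ implies (b) and (c) for a suitable $K_1$.

For an $I$-tame path, $\sum_{k\in I}M_k\le C|I|$. Thus there is $K_2$ such that, for any two $I$-tame paths, $M_k+M'_k\le K_2$ for at least nine tenths of the levels in $I$. We fix $K_1$ so that $M_k\le K_2$ implies (b) and (c).

Condition (a) is automatic in Case I. In Case II, suppose that an $I$-tame path has maximal height $h^*\le j$. Then
$$1\le\|a_-\|_j\le r\sum_{h\le h^*}\ell_h\theta^{j-h}\le C|I|\,\theta^{(j-h^*)/2}.$$
So (a) fails for only $O(\log|I|)$ levels in $I$.

*Step 2: creating a cut.* Let $k$ be a good level. Keep the maximal runs $L_0,\dots,L_m$ below $k$ and $U_1,\dots,U_{m'}$ above $k$. Delete the vertices of height $k$ and all steps outside these runs. Insert atoms $*$ of height $k$, and reconnect in the order
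$$L_0,\dots,L_m,\ *,\ U_1,\dots,U_{m'}\qquad\text{in Case I},$$
$$L_0,\dots,L_{m-1},\ *,\ U_1,\dots,U_{m'},\ *,\ L_m\qquad\text{in Case II}.$$

The connector preceding the first atom is given the displacement $c_k-\sigma_k$. The connector following it is given the displacement $\sigma_k-c_k$ plus the deleted increments. All other connectors have zero displacement. The new path still goes from $x$ to $y$.

By (b) and (c), the number and the lengths of the connectors are bounded. Choose $R\ge r$ so that they all stay at heights in $[k-R,k+R]$. The new path then has a cut at $k$.

By (b), the deleted strands have bounded total weight, and the list of runs with its original order can be recovered from the new path in boundedly many ways. Hence, by (4.3), for any set $\mathcal S$ of paths for which $k$ is good,
$$W(\mathcal S)\le C\,W(\text{the paths obtained from }\mathcal S). \tag{7.4}$$

Put $Q=2R+2r+1$. We claim that if $|k'-k|\ge Q$, the operation changes neither the goodness of $k'$ nor the presence of a cut at $k'$.

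For goodness, note that all deleted and inserted steps lie on one side of $k'$, at distance greater than $r$ from it, and that the two collections have the same total displacement.

For cuts, note first that the number of atoms of height $k'$ is unchanged. If $k'<k$, the lower part of a cut at $k'$ must be an initial segment of $L_0$, together with a terminal segment of $L_m$ in Case II. These runs remain at the two ends of the path. If $k'>k$, the upper part of a cut at $k'$ must lie within one upper run, which is $U_{m'}$ in Case I. Its displacement is unchanged, and hence so is that of the lower part. In both situations the height restrictions are unaffected, because all modifications occur in $[k-R,k+R]$. The claim follows.

*Step 3: counting.* Consider two independent paths, possibly with different endpoints and reference elements, both in the same case. Divide the levels of $I$ at distance at least $Q$ from its ends into residue classes modulo $Q$.

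Fix a class, with $N$ elements, and put $N'=\lceil N/2\rceil$. Let $\mathcal E_t$ be the set of pairs of paths that have exactly $t$ common cuts in this class, and for which at least $N'$ levels of the class are either common cuts or good for both paths.

A pair in $\mathcal E_t$ has at least $N'-t$ levels that are good for both paths and are not common cuts. Applying Step 2 to both paths at such a level gives a pair in $\mathcal E_{t+1}$. Summing (7.4) over the levels, we find
$$(N'-t)\,W(\mathcal E_t)\le C(t+1)\,W(\mathcal E_{t+1}).$$
Therefore $W(\mathcal E_t)\ge\binom{N'}{t}C^{-t}W(\mathcal E_0)$. The sets $\mathcal E_t$ are disjoint, so $\mathcal E_0$ has probability at most $(1+1/C)^{-N'}$.

For a given pair of paths, **select** the class with the largest number of levels satisfying $M_k+M'_k\le K_2$, breaking ties by a fixed rule. Call the pair **coupled** if it has a common cut in the selected class.

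By Step 1, if both paths are $I$-tame and $|I|$ is large, more than half of the levels in the selected class are good for both. An uncoupled pair of tame paths therefore lies in $\mathcal E_0$ for one of the $Q$ classes. With Proposition 5.1, this gives
$$\mathbb P(\text{the pair is not coupled})\le Ce^{-c|I|}. \tag{7.5}$$

Apply (7.5) to two paths from $x$ to $y$ in Case I, with references satisfying $\|c_k-(a_+,0)\|_k\le R_0$. The atom of a cut at $k$ has coordinate $a(x)+c_k$, so it is $R_0$-close to $(y_+,x_-)$. This proves Proposition 5.2.

*Step 4: exchanging the upper parts.* In the setting of Proposition 5.4, choose $c_k$ with $\|c_k-(a_+,0)\|_k\le R_0$. Use $c_k+\alpha b$ as the reference for the pair with index $\alpha\beta$. The bounds on $b_-$ and $b'_+$ ensure (7.3).

At a cut, the displacement of the lower part is $c_k+\alpha b$, which depends only on $\alpha$. The displacement of the upper part is $a-c_k+\beta b'$, which depends only on $\beta$.

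Given a coupled pair with indices $00$ and $11$, exchange the upper parts at the lowest common cut in the selected class. This is possible because all atoms of a given height are $A$-translates of each other. The result is a pair with indices $01$ and $10$, of the same weight.

The sums $\ell_h+\ell'_h$ are unchanged, so the selected class is the same. The level used is still a common cut. At lower levels of this class, the presence of a cut depends only on the lower parts and their references, since the exchanged parts lie too high. Thus the operation is inverted by the same rule. It is a weight preserving bijection between the two sets of coupled pairs, and (7.5) proves Proposition 5.4 for $\mathcal G$.

It remains to pass to $G$. The points of a pair crossing a long interval are far apart, so (4.1) applies to all four factors. The four endpoints form two pairs of $A$-translates, and we use the correspondingly translated integration variables within each pair. The numerator and the denominator become double integrals against the same nonnegative weight. The integration variables stay within bounded distance of the endpoints. By (2.1), the hypotheses of the proposition therefore hold for the integrands after $I$ is shortened by a fixed amount at each end. Integrating their estimate completes the proof. ∎

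## 8. Green's functions and Martin compactifications for random walks

Let $\mu$ be a finitely supported positive measure whose support generates $\Gamma$ as a semigroup. Assume that
$$\sum_{(a,k)\in\Gamma}\mu(a,k)\,e^{tk}<1\quad\text{for some }t\in\mathbb R. \tag{8.1}$$
This holds for every probability measure with nonzero drift $\sum k\,\mu(a,k)$, and for every measure of total mass less than one. Put $G(x,y)=\sum_{n\ge0}\mu^{*n}(x^{-1}y)$.

**Theorem 8.1.** *Theorems 3.1–3.4 and Corollary 3.5 hold for $X=\Gamma$ and this function $G$, with solutions understood as $\mu$-harmonic functions.*

*Proof.* The kernel $p(x,y)=\mu(x^{-1}y)e^{t(z(y)-z(x))}$ satisfies P1–P3, and atoms are added as in Subsection 4.2. Off the diagonal, $\mathcal G$ is the corresponding conjugate of $G$. The arguments of Sections 5–7 now apply unchanged, and the passage through (4.1) is not needed. ∎

The parameter in $E/A$ in Theorem 3.4 is necessary for some walks and redundant for others.

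**Proposition 8.2.** *On the lamplighter group with $q=2$, there are two finitely supported symmetric measures of mass less than one whose Martin compactifications are inequivalent. The same holds for two probability measures with equal nonzero drift.*

*Proof.* Let $\mu_1$ give positive weights to the two moves of the lamplighter, and weight $\varepsilon\in(0,1)$ to switching the current lamp. Fix the trajectory of the lamplighter, and suppose that it visits the site $j$ exactly $V$ times. Summing over the switches at $j$ gives the factor
$$\tfrac12\bigl((1-\varepsilon)^{-V}\pm(1+\varepsilon)^{-V}\bigr),$$
with the plus sign if the lamp ends unlit and the minus sign otherwise.

By Proposition 5.1, $V$ is bounded by a constant with probability at least $1/2$. Hence extinguishing a lit lamp of $y$ multiplies $G(o,y)$ by at least $1+c$, where $o$ is the identity. If $s_j\in A$ is the lamp at $j$, then $G(s_j,y)/G(o,y)$ is at least $1+c$ when this lamp is lit in $y$, and at most $(1+c)^{-1}$ otherwise. The Martin boundary of $\mu_1$ thus distinguishes all limiting lamp configurations.

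Let $\mu_2$ be the walk that randomizes the current lamp, moves, and randomizes the new lamp. All visited lamps are uniformly distributed. Hence $G(o,y)$ depends only on $z(y)$ and the two extreme lit lamps.

Now take $y_m$ of height zero, with extreme lit lamps at $\pm m$. Let the other lamps follow one fixed configuration for even $m$ and a different one for odd $m$. The Martin kernels converge for $\mu_2$, by Theorem 8.1 applied to the even terms and the preceding paragraph. They do not converge for $\mu_1$. In both measures the weights of the two moves are arbitrary, so both assertions follow. ∎

## 9. Concluding remarks

- **The critical level is not covered.** In particular, since $\Gamma$ is amenable, our results apply to the Laplace–Beltrami operator for every $\lambda<0$, but not for $\lambda=0$.

  Theorem 3.2 fails at the critical level. For the symmetric probability measure of type $\mu_2$, a trajectory has weight proportional to $2^{-|\mathrm{range}|}$. Summing over the intervals containing its range gives
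  $$G\bigl(o,(0,n)\bigr)\asymp\sum_{i,j\ge0}2^{-n-i-j}\,\frac{(i+1)(j+1)}{n+i+j+2}\asymp\frac{2^{-n}}{n},$$
  which is not multiplicative in $n$ up to constants. We leave open the classification of minimal solutions of a general operator at $\lambda=\Lambda$.

- Theorem 3.4 gives every point of the Martin boundary and decides which are minimal. It does not decide when two non-minimal limits coincide. By Proposition 8.2, the answer to that question is not determined by the group.

- Passing to a finite covering of the base extends the results to deck groups that contain $\Gamma$ with finite index. This includes the universal covering of every closed Sol manifold, with an arbitrary periodic operator.

## References

[An] A. Ancona, *Negatively curved manifolds, elliptic operators, and the Martin boundary*, Ann. of Math. 125 (1987).

[BE] P. Bougerol and L. Élie, *Existence of positive harmonic functions on groups and on covering manifolds*, Ann. Inst. H. Poincaré Probab. Statist. 31 (1995).

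[BSSW] A. Bendikov, L. Saloff-Coste, M. Salvatori and W. Woess, *Brownian motion on treebolic space: positive harmonic functions*, Ann. Inst. Fourier 66 (2016).

[BSW] S. Brofferio, M. Salvatori and W. Woess, *Brownian motion and harmonic functions on Sol(p,q)*, Int. Math. Res. Not. (2012).

[BW1] S. Brofferio and W. Woess, *Green kernel estimates and the full Martin boundary for random walks on lamplighter groups and Diestel–Leader graphs*, Ann. Inst. H. Poincaré Probab. Statist. 41 (2005).

[BW2] S. Brofferio and W. Woess, *Positive harmonic functions for semi-isotropic random walks on trees, lamplighter groups, and DL-graphs*, Potential Anal. 24 (2006).

[CIV] M. Campanino, D. Ioffe and Y. Velenik, *Ornstein–Zernike theory for finite range Ising models above $T_c$*, Probab. Theory Related Fields 125 (2003).

[Go] S. Gouëzel, *Local limit theorem for symmetric random walks in Gromov-hyperbolic groups*, J. Amer. Math. Soc. 27 (2014).

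[Ka] V. Kaimanovich, *Poisson boundaries of random walks on discrete solvable groups*, in Probability Measures on Groups X, Plenum, 1991.

[Ke] H. Kesten, *On the number of self-avoiding walks*, J. Math. Phys. 4 (1963).

[Kha] M. Kha, *Green's function asymptotics of periodic elliptic operators on abelian coverings of compact manifolds*, arXiv:1511.00276.

[KM] S. Karlin and J. McGregor, *Coincidence probabilities*, Pacific J. Math. 9 (1959).

[LP] V. Lin and Y. Pinchover, *Manifolds with group actions and elliptic operators*, Mem. Amer. Math. Soc. 112 (1994).

[MT] M. Murata and T. Tsuchida, *Asymptotics of Green functions and Martin boundaries for elliptic operators with periodic coefficients*, J. Differential Equations 195 (2003).

[Nu] E. Nummelin, *A splitting technique for Harris recurrent Markov chains*, Z. Wahrsch. Verw. Gebiete 43 (1978).

[Pi] R. Pinsky, *Positive Harmonic Functions and Diffusion*, Cambridge University Press, 1995.
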